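\documentclass[aps,pra,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\G}{\mathbf{\Gamma}}
\newcommand{\Om}{\mathbf{\Omega}}
\newcommand{\Th}{\mathbf{\Theta}}
\newcommand{\g}{\boldsymbol{\gamma}}
\newcommand{\Id}{\mathbf{1}}
\newcommand{\Ut}{\tilde{\mathbf{U}}}
\newcommand{\T}{\intercal}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\GDS}{\mathcal{GDS}_A}

\begin{document}

\title{Gaussian Discriminating Strength of multi-mode states in closed form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Gaussian Discriminating Strength is a quantifier of non-classical correlations introduced in L. Rigovacca et al., Phys. Rev. A {\bf 92}, 042331 (2015), where it was evaluated on two families of two-mode states. We obtain it in closed form for every Gaussian state with one tested mode and any number of reference modes, at every phase. We do the same for every bipartite Gaussian state, with any number of modes on both sides, when the phases are equal to $\pi$. Both formulas are equality cases of a general lower bound, which depends on the state through a single local matrix. We then prove that the phase $\pi$ is optimal on several classes of multi-mode states, and we derive sharp bounds on the measure in terms of entanglement and of photon number that hold for all Gaussian states.
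\end{abstract}
\maketitle

\section{Introduction}

A bipartite state can be non-classically correlated without being entangled \cite{Modi}. One way of quantifying such correlations is to ask how well the state can be told apart from its image under the least disturbing local unitary with a prescribed spectrum. When distinguishability is measured by the Quantum Chernoff Bound \cite{QCB}, one obtains the Discriminating Strength of Farace et al.~\cite{DS}, which fixes the worst-case error exponent of the corresponding discrimination task.

Rigovacca, Farace, De Pasquale and Giovannetti \cite{GDS} adapted this measure to Gaussian states and Gaussian unitaries. Their Gaussian Discriminating Strength (GDS) involves a minimum over the Chernoff parameter $s$, nested inside a maximum over a non-compact symplectic group. They solved this problem for two-mode squeezed thermal states and for linearly mixed two-mode thermal states, where the inner minimum always lies at $s=1/2$. They also reported numerical evidence that this simplification fails for generic two-mode states. Their results on the optimal phase, on entanglement and on photon number are confined to the same families.

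Related measures have been studied by several authors. The Gaussian Discord of Response \cite{DoR}, whose Hellinger version is the closest relative of the GDS, was evaluated on special two-mode families at phase $\pi/2$. Formulas for all two-mode Gaussian states are known for the Gaussian Interferometric Power \cite{GIP}, for the Hellinger distance from product Gaussian states \cite{Marian}, and for a fidelity-based response to local Gaussian unitaries \cite{Liu}. For arbitrary numbers of modes there are computable quantifiers defined directly from the covariance matrix \cite{Renyi,Hou}. None of these results determines the GDS, which to our knowledge has not been evaluated beyond the cases of Ref.~\cite{GDS}.

Here we evaluate it without solving the inner minimization for a generic unitary. We optimize the unitary at $s=1/2$, and then prove that the result is a saddle point. After fixing the notation in Sec.~\ref{sec:setting}, we obtain the closed expressions in Sec.~\ref{sec:closed}. The choice of the spectrum is discussed in Sec.~\ref{sec:spectrum}, and the relation with entanglement and photon number in Sec.~\ref{sec:relations}. Sec.~\ref{sec:conclusions} summarizes the results and states what remains open.

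\section{Gaussian states and local phase transformations}\label{sec:setting}

We keep the conventions of Ref.~\cite{GDS}. The system has $n=n_A+n_B$ modes, and $\Om$ is the symplectic form $\bigoplus\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ of the appropriate size. For a $2n\times2n$ matrix $\m Y$ we write $\m Y_A$ and $\m Y_B$ for the diagonal blocks and $\m Y_{OFF}$ for the upper right block. The covariance matrix of a Gaussian state $\rho$ has a Williamson decomposition \cite{Review}
\begin{equation}\label{eq:will}
\G=\m S\Big[\bigoplus_{j=1}^n\nu_j\Id_2\Big]\m S^\T ,
\end{equation}
with $\m S$ symplectic and $\nu_j\geq1$. For $0<s<1$ the state $\rho^s/\Tr\rho^s$ is Gaussian. Its covariance matrix $\G^{(s)}$ follows from Eq.~\eqref{eq:will} on replacing $\nu_j$ by \cite{PL}
\begin{equation}
\Lambda_s(\nu_j)=\frac{(\nu_j+1)^s+(\nu_j-1)^s}{(\nu_j+1)^s-(\nu_j-1)^s}.
\end{equation}

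By Theorem 1 of Ref.~\cite{GDS}, the admissible unitaries $U_A$ are the Gaussian conjugates of a phase transformation of $A$ with non-zero phases $\lambda_j\in[-\pi,\pi]$. We call $\{\lambda_j\}$ the spectrum. It is also shown there that displacements can be ignored. A unitary is then specified by
\begin{equation}\label{eq:U}
\m U=\m V\Big[\bigoplus_{j=1}^{n_A}\m R(\lambda_j)\Big]\m V^{-1},\qquad \m R(\lambda)=e^{-\lambda\Om},
\end{equation}
with $\m V\in Sp(2n_A,\mathbb R)$. Setting $\Ut=\m U\oplus\Id_B$, the GDS reads
\begin{equation}\label{eq:def}
\GDS^{\{\lambda_j\}}(\rho)=1-\sup_{\m V}\,\inf_{0<s<1}Q_s(\m U),
\end{equation}
where $Q_s(\m U)=\Tr[\rho^sU_A\rho^{1-s}U_A^\dagger]$ is given by
\begin{equation}\label{eq:Qs}
Q_s(\m U)^2=\frac{\det[\G^{(s)}+\G^{(1-s)}]}{\det[\G^{(s)}+\Ut\G^{(1-s)}\Ut^\T]}.
\end{equation}
We write $\GDS^{(\lambda)}$ when all the phases equal $\lambda$. The GDS is invariant under local Gaussian unitaries. The function $Q_s$ is log-convex in $s$, is at most $1$, and does not decrease when the same channel acts on the two states being compared \cite{QCB}.

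We will use four standard facts.
\begin{enumerate}
\item[F1.] The geometric mean $\m P\#\m P'$ of two positive definite matrices is the unique positive definite solution $\m G$ of $\m G\m P^{-1}\m G=\m P'$. It is symmetric in its arguments and covariant under congruences. It is also the largest symmetric $\m G$ with $\left(\begin{smallmatrix}\m P&\m G\\\m G&\m P'\end{smallmatrix}\right)\geq0$ \cite{Ando}.
\item[F2.] If $\m Y$ has eigenvalues $y_i$, then $\det(\Id+\m Y\m Y^\dagger)\geq\prod_i(1+|y_i|^2)$. This is a case of Weyl's majorant theorem \cite{Bhatia}.
\item[F3.] If $\m P\geq\m P'>0$, the $j$-th largest symplectic eigenvalue of $\m P$ is at least that of $\m P'$ \cite{Giedke,BJ}.
\item[F4.] Up to local Gaussian unitaries, a pure Gaussian state is a product of $\min\{n_A,n_B\}$ two-mode squeezed vacua and of local vacua \cite{Botero,Giedke}.
\end{enumerate}

\section{Closed expressions for the GDS}\label{sec:closed}

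Let $\mu_j=\Lambda_{1/2}(\nu_j)=\nu_j+\sqrt{\nu_j^2-1}$, and define
\begin{equation}
\G^\pm=\m S\Big[\bigoplus_{j=1}^n\mu_j^{\pm1}\Id_2\Big]\m S^\T .
\end{equation}
The matrix $\G^+=\G^{(1/2)}$ describes the square-root state $\sqrt\rho/\Tr\sqrt\rho$, which is also the main tool of Ref.~\cite{Marian}. Since $\m S$ is symplectic and $\mu_j+\mu_j^{-1}=2\nu_j$,
\begin{equation}\label{eq:pm}
\G^-=\Om(\G^+)^{-1}\Om^\T,\qquad \G^++\G^-=2\G .
\end{equation}
Write $\m B=\G^+_B$ and $\m C=\G^+_{OFF}$. By block inversion, the Schur complement of $\m B$ in $\G^+$ is
\begin{equation}\label{eq:M}
\m M=\G_A^+-\m C\m B^{-1}\m C^\T=\Om(\G_A^-)^{-1}\Om^\T .
\end{equation}

Our results are expressed through the local matrix
\begin{equation}
\m K=\G_A^+\,\#\,\G_A^-
\end{equation}
and its symplectic eigenvalues $\kappa_1\geq\dots\geq\kappa_{n_A}$, which are invariant under local Gaussian unitaries. From Eq.~\eqref{eq:M},
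\begin{equation}\label{eq:detK}
\det\m K=\prod_j\kappa_j^2=\sqrt{\frac{\det\G_A^+\,\det\G_B^+}{\det\G^+}}.
\end{equation}
Let $\g=\m S\m S^\T$, which is the covariance matrix of a pure state. The matrix $\left(\begin{smallmatrix}\G^+&\g\\\g&\G^-\end{smallmatrix}\right)$ is positive semidefinite, being congruent to a direct sum of blocks $\left(\begin{smallmatrix}\mu_j&1\\1&1/\mu_j\end{smallmatrix}\right)$. Restricting it to $A$ and using F1 gives
\begin{equation}\label{eq:Kgamma}
\m K\geq\g_A .
\end{equation}
In particular $\kappa_j\geq1$, by F3.

\begin{thm}\label{thm:main}
Let $\rho$ be any Gaussian state of $n_A+n_B$ modes. Let the phases have a common sign, and order them as $0<|\lambda_1|\leq\dots\leq|\lambda_{n_A}|\leq\pi$. Then
\begin{equation}\label{eq:main}
\GDS^{\{\lambda_j\}}(\rho)\geq1-\prod_{j=1}^{n_A}\frac{1}{1+(\kappa_j^2-1)\sin^2(\lambda_j/2)}.
\end{equation}
Equality holds in each of the following cases.
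\begin{itemize}
\item[(i)] All the phases equal $\pi$, with $\rho$, $n_A$ and $n_B$ arbitrary:
\begin{equation}\label{eq:pi}
\GDS^{(\pi)}(\rho)=1-\sqrt{\frac{\det\G^+}{\det\G_A^+\,\det\G_B^+}}.
\end{equation}
\item[(ii)] $n_A=1$, with $\rho$, $n_B$ and $\lambda$ arbitrary:
\begin{equation}\label{eq:one}
\GDS^{(\lambda)}(\rho)=\frac{(\det\m K-1)\sin^2(\lambda/2)}{1+(\det\m K-1)\sin^2(\lambda/2)}.
\end{equation}
\item[(iii)] Up to local Gaussian unitaries, $\rho$ is a tensor product of states that each contain at most one mode of $A$. This includes all pure Gaussian states.
\end{itemize}
In these cases the optimum in Eq.~\eqref{eq:def} is attained, with $s=1/2$.
\end{thm}

We list some consequences before giving the proof.
\begin{itemize}
\item By Eq.~\eqref{eq:pi}, the Chernoff exponent $-\log(1-\GDS^{(\pi)})$ equals the R\'enyi-2 mutual information \cite{Renyi} of the square-root state.
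\item Eq.~\eqref{eq:detK} is symmetric in $A$ and $B$. The exchange symmetry that Ref.~\cite{GDS} regarded as special to its two families therefore holds for all two-mode states at every phase, and for all states at phase $\pi$. The Gaussian Interferometric Power does not have this symmetry \cite{GIP}.
\item By (iii), $1-\GDS^{(\lambda)}$ is multiplicative on products of states with one tested mode. An adversary gains nothing by choosing a Gaussian unitary that acts jointly on several probes.
\item The proof also determines $\sup_{\m V}Q_{1/2}$. Taking $\lambda=\pm\pi/2$, the Hellinger Gaussian Discord of Response of Ref.~\cite{DoR} equals $(\det\m K-1)/(\det\m K+1)$ for every Gaussian state with $n_A=1$.
\end{itemize}

The proof rests on the following lemma, which gives the value and the slope of $Q_s$ at $s=1/2$ in terms of matrices on $A$ alone.

\begin{lem}\label{lem:local}
For $\m U$ as in Eq.~\eqref{eq:U}, with phases of any sign, let $\sigma=\prod_j\sin^2(\lambda_j/2)$ and
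\begin{align}
\m X&=\m V\Big[\bigoplus_j\cot(\lambda_j/2)\Id_2\Big]\m V^\T,\label{eq:X}\\
\m H&=\G_A^++\m X(\G_A^-)^{-1}\m X .
\end{align}
There is an antisymmetric matrix $\m W$, depending only on $\rho$, such that
\begin{align}
Q_{1/2}(\m U)^{-2}&=\sigma^2\det\G_A^-\,\det\m H,\label{eq:value}\\
\partial_s\log Q_s(\m U)\big|_{s=1/2}&=-\Tr\big[\m W(\G_A^-)^{-1}\m X\m H^{-1}\big].\label{eq:slope}
\end{align}
\end{lem}

\begin{proof}
Let $\m U_\pm=(\Id\pm\m U)/2$ and $\Ut_\pm=(\Id\pm\Ut)/2$. On a single mode, $[\Id-\m R(\lambda)]^{-1}[\Id+\m R(\lambda)]=\cot(\lambda/2)\,\Om^\T$. Together with $\Om^\T\m V^{-1}=\m V^\T\Om^\T$, this gives
\begin{equation}\label{eq:cayley}
\m U_+=\m U_-\m X\Om^\T,\qquad\det\m U_-=\sigma .
\end{equation}
The matrix $\bar\G=(\G^++\Ut\G^+\Ut^\T)/2$ has blocks $\bar\G_B=\m B$, $\bar\G_{OFF}=\m U_+\m C$ and
\begin{equation}
\bar\G_A=\m U_+\G_A^+\m U_+^\T+\m U_-\G_A^+\m U_-^\T .
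\end{equation}
By Eqs.~\eqref{eq:M} and \eqref{eq:cayley}, the Schur complement of $\m B$ in $\bar\G$ is
\begin{equation}\label{eq:L}
\m L=\m U_+\m M\m U_+^\T+\m U_-\G_A^+\m U_-^\T=\m U_-\m H\m U_-^\T .
\end{equation}
Hence $Q_{1/2}^{-2}=\det\bar\G/\det\G^+=\det\m L/\det\m M$, which is Eq.~\eqref{eq:value}.

Let $\dot\G$ be the derivative of $\G^{(s)}$ at $s=1/2$. The numerator of Eq.~\eqref{eq:Qs} is stationary at this point, and
\begin{equation}
\dot\G-\Ut\dot\G\Ut^\T=2\big(\Ut_-\dot\G\Ut_+^\T+\Ut_+\dot\G\Ut_-^\T\big).
\end{equation}
The slope of $\log Q_s$ is therefore $-\Tr[\Ut_-\dot\G\Ut_+^\T\bar\G^{-1}]$. The only non-zero block row of $\Ut_-\dot\G\Ut_+^\T$ is the first, $(\m U_-\dot\G_A\m U_+^\T,\ \m U_-\dot\G_{OFF})$. The first block column of $\bar\G^{-1}$ has entries $\m L^{-1}$ and $-\m B^{-1}\m C^\T\m U_+^\T\m L^{-1}$. So the slope equals
\begin{equation}\label{eq:slope2}
-\Tr\big[\m U_-(\dot\G_A-\dot\G_{OFF}\m B^{-1}\m C^\T)\m U_+^\T\m L^{-1}\big].
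\end{equation}
Block inversion of $\G^+$ shows that the matrix in parentheses is $\m Z\m M$, with $\m Z=[\dot\G(\G^+)^{-1}]_A$. Substituting Eqs.~\eqref{eq:cayley} and \eqref{eq:L} turns Eq.~\eqref{eq:slope2} into $-\Tr[\m Z\m M\Om\m X\m H^{-1}]$. As $\m M\Om=\Om(\G_A^-)^{-1}$, this is Eq.~\eqref{eq:slope} with $\m W=\m Z\Om$.

Finally, $\dot\G(\G^+)^{-1}=\m S\m D\m S^{-1}$, where $\m D$ is a direct sum of multiples of $\Id_2$. Thus $\m W$ is the $A$ block of $\m S\m D\m S^{-1}\Om=\m S\m D\Om\m S^\T$, which is antisymmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By F1 there is a matrix $\m F>0$ with $\G_A^\pm=\m K^{1/2}\m F^{\pm1}\m K^{1/2}$. Define
\begin{equation}
\hat{\m X}=\m K^{-1/2}\m X\m K^{-1/2},\qquad\m Y=\m F^{-1/2}\hat{\m X}\m F^{1/2}.
\end{equation}
Then $\m H=\m K^{1/2}(\m F+\hat{\m X}\m F\hat{\m X})\m K^{1/2}$, and Eq.~\eqref{eq:value} becomes
\begin{equation}
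Q_{1/2}^{-2}=\sigma^2(\det\m K)^2\det(\Id+\m Y\m Y^\T).
\end{equation}
Since $\m Y$ is similar to the symmetric matrix $\hat{\m X}$, F2 gives $\det(\Id+\m Y\m Y^\T)\geq\det(\Id+\hat{\m X}^2)$. For phases of any sign we thus have
\begin{equation}\label{eq:reduction}
Q_{1/2}(\m U)^{-1}\geq\sigma\,|\det(\m K+i\m X)| .
\end{equation}
In Appendix \ref{app:det} we prove that, for phases of a common sign and for every $\m V$,
\begin{equation}\label{eq:detineq}
|\det(\m K+i\m X)|\geq\prod_j\big[\kappa_j^2+\cot^2(\lambda_j/2)\big].
\end{equation}
Since $\inf_sQ_s\leq Q_{1/2}$, Eq.~\eqref{eq:main} follows.

For equality it is enough to find one $\m V$ with two properties. The first is
\begin{equation}\label{eq:attained}
Q_{1/2}(\m U)^{-1}=\prod_j\big[1+(\kappa_j^2-1)\sin^2(\lambda_j/2)\big].
\end{equation}
The second is that $(\G_A^-)^{-1}\m X\m H^{-1}$ be symmetric. In that case the slope \eqref{eq:slope} vanishes, and convexity gives $\inf_sQ_s=Q_{1/2}$.

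In case (i) we have $\m X=0$ and $\sigma=1$, so both properties are immediate from Lemma \ref{lem:local}.

In case (ii) take $\m V=(\m K/\kappa_1)^{1/2}$. This $2\times2$ matrix has unit determinant, so it is symplectic. Then $\m X=y\m K$ with $y=\cot(\lambda/2)/\kappa_1$, and F1 gives $\m H=(1+y^2)\G_A^+$. Eq.~\eqref{eq:value} yields $Q_{1/2}^{-1}=\sigma\kappa_1^2(1+y^2)$, which is Eq.~\eqref{eq:attained}. Using F1 once more,
\begin{equation}
(\G_A^-)^{-1}\m X\m H^{-1}=\frac{y}{1+y^2}\,\m K^{-1},
\end{equation}
which is symmetric.

In case (iii) we may assume that $\rho$ is itself a product. Then $\G_A^\pm$ and $\m K$ are direct sums of single-mode blocks, which we order by decreasing $\kappa_j$. Choosing $\m V$ in each block as in case (ii) gives both properties. Pure states are covered by F4.
\end{proof}

There is no conflict with the numerical evidence of Ref.~\cite{GDS}. The slope \eqref{eq:slope} need not vanish for a generic unitary, but the GDS depends only on the worst one.

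\subsection*{Two-mode case}

Take the standard form $\G_A=a\Id_2$, $\G_B=b\Id_2$, $\G_{OFF}=\mathrm{Diag}(c,d)$, with no relation imposed between $c$ and $d$. The numbers $\nu_{1}^2$ and $\nu_2^2$ have sum $a^2+b^2+2cd$ and product $(ab-c^2)(ab-d^2)$ \cite{Review}. If the state is pure, then $\det\m K=a^2$. Otherwise let $\eta=\nu_1\nu_2/(\mu_1\mu_2)$. For $j=1,2$ one has $\nu_j-\eta/\nu_j=\mu_j[1-(\mu_1\mu_2)^{-2}]/2$, so $\G^+$ is a positive multiple of $\G-\eta\,\Om\G^{-1}\Om^\T$ (see Ref.~\cite{Marian} for other expressions of $\G^+$). The multiple cancels in Eq.~\eqref{eq:detK}, and the position and momentum quadratures decouple. The result is
\begin{equation}\label{eq:twomode}
(\det\m K)^{-2}=[1-f(c,d)]\,[1-f(d,c)],
\end{equation}
where
\begin{equation}
f(c,d)=\frac{[c(ab-d^2)+\eta d]^2}{[a(ab-d^2)-\eta b]\,[b(ab-d^2)-\eta a]}.
\end{equation}
Eqs.~\eqref{eq:one} and \eqref{eq:twomode} give the GDS of every two-mode Gaussian state at every phase.

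As a check, consider a thermal state after two-mode squeezing by $r$, or after linear mixing with angle $\phi$. Eq.~\eqref{eq:detK} gives for $\det\m K-1$ the respective values
\begin{equation}
\frac{(\mu_1+\mu_2)^2}{4\mu_1\mu_2}\sinh^2(2r),\qquad\frac{(\mu_1-\mu_2)^2}{4\mu_1\mu_2}\sin^2(2\phi),\label{eq:families}
\end{equation}
and Eq.~\eqref{eq:one} reduces to the two formulas of Ref.~\cite{GDS}.

\section{Choice of the spectrum}\label{sec:spectrum}

On the two families of Ref.~\cite{GDS} the GDS is largest at $\lambda=\pi$. We now compare an arbitrary spectrum with this choice, for any number of modes.

\begin{thm}\label{thm:spectrum}
Let $\rho$ be a Gaussian state and $\{\lambda_j\}$ a spectrum with phases of any sign. Then
\begin{align}
\sup_{\m V}Q_{1/2}(\m U)&\geq\frac{1}{\det\m K},\label{eq:hell}\\
1-\GDS^{\{\lambda_j\}}(\rho)&\geq\max\Big\{\frac1{(\det\m K)^2},\frac1{\det\G_A}\Big\}.\label{eq:general}
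\end{align}
Moreover, $\GDS^{\{\lambda_j\}}(\rho)\leq\GDS^{(\pi)}(\rho)$ if, up to local Gaussian unitaries, one of the following holds:
\begin{itemize}
\item[(a)] $\rho$ is as in case (ii) or (iii) of Theorem \ref{thm:main};
\item[(b)] all the position--momentum covariances of $\rho$ vanish;
\item[(c)] $\rho$ is a thermal state sent through a passive interferometer, and all the phases are equal.
\end{itemize}
\end{thm}

Eq.~\eqref{eq:hell} says that the phase $\pi$ is optimal on every Gaussian state for the Hellinger version of the measure, in which $s$ is fixed to $1/2$. Eq.~\eqref{eq:general} says that no spectrum can more than double the Chernoff exponent obtained at $\pi$. Class (b) contains the Gibbs states of all harmonic networks whose Hamiltonian has no terms mixing positions with momenta.

\begin{proof}
Let $\m V$ be the symplectic matrix of a Williamson decomposition of $\G_A^+$. Then $\m U\G_A^+\m U^\T=\G_A^+$, so $\m L\leq\bar\G_A=\G_A^+$. Hence $Q_{1/2}^{-2}\leq\det\G_A^+/\det\m M=(\det\m K)^2$, which proves Eq.~\eqref{eq:hell}.

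(a) The unitary constructed in the proof of Theorem \ref{thm:main} satisfies Eq.~\eqref{eq:attained} and $\inf_sQ_s=Q_{1/2}$ whatever the signs of the phases. The right-hand side of Eq.~\eqref{eq:attained} is at most $\det\m K$.

(b) Let $\Th$ be the matrix that reverses all momenta, so that $\Th\G\Th=\G$. Then $\Th\m S\Th$ is symplectic and can replace $\m S$ in Eq.~\eqref{eq:will}, which gives $\Th\G^{(s)}\Th=\G^{(s)}$ for all $s$. Listing positions before momenta, we can write $\G_A^+=\m G_x\oplus\m G_p$. Diagonalize $\m G_x^{1/2}\m G_p\m G_x^{1/2}=\m O\m D^2\m O^\T$, with $\m O$ orthogonal and $\m D>0$, and put $\m E=\m G_x^{1/2}\m O\m D^{-1/2}$. The matrix $\m V=\m E\oplus(\m E^\T)^{-1}$ is symplectic and satisfies $\G_A^+=\m V(\m D\oplus\m D)\m V^\T$. As shown above, it gives $Q_{1/2}\geq1/\det\m K$.

This $\m V$ commutes with momentum reversal, so $\Th\Ut\Th=\Ut^{-1}$. Congruence by $\Th$ followed by congruence by $\Ut$ then exchanges $s$ with $1-s$ in the denominator of Eq.~\eqref{eq:Qs}. Thus $Q_s=Q_{1-s}$, and by convexity the minimum lies at $s=1/2$.

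(c) This case is proven in Appendix \ref{app:passive}.

It remains to prove Eq.~\eqref{eq:general}. Log-convexity gives $Q_{1/2}^2\leq Q_sQ_{1-s}\leq Q_s$, so the first bound follows from Eq.~\eqref{eq:hell}. For the second, take a Gaussian purification of $\rho$ and give the additional modes to $B$. This cannot increase $Q_s$. The purification has $\m K=\G_A$, and (a) applies to it.
\end{proof}

\section{Relation with entanglement and photon number}\label{sec:relations}

Propositions 1 and 2 of Ref.~\cite{GDS} show that, among two-mode squeezed thermal states, pure states minimize the GDS at fixed entanglement and maximize it at fixed photon number. The next two statements remove the restriction on the state. Their proofs are in Appendix \ref{app:relations}.

Let $m=\min\{n_A,n_B\}$. We call \emph{balanced squeezed vacuum} the product of $m$ identical two-mode squeezed vacua, with any remaining modes in the vacuum. The logarithmic negativity $\mathcal E$ is the natural logarithm of the trace norm of the partial transpose \cite{VW}.

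\begin{prop}\label{prop:ent}
Let $\rho$ be a Gaussian state, and let $\psi$ be the pure Gaussian state with covariance matrix $\g=\m S\m S^\T$. Then:
\begin{itemize}
\item $\GDS^{\{\lambda_j\}}(\rho)\geq\GDS^{\{\lambda_j\}}(\psi)$ for every spectrum;
\item if $\rho$ has logarithmic negativity $\mathcal E$, then for every $\lambda$
\begin{equation}\label{eq:ent}
\GDS^{(\lambda)}(\rho)\geq1-\Big[1+\sin^2\frac\lambda2\,\sinh^2\frac{\mathcal E}{m}\Big]^{-m},
\end{equation}
with equality for the balanced squeezed vacuum.
\end{itemize}
\end{prop}

The idea of comparing a Gaussian state with $\psi$ through a geometric mean is due to Lami et al.~\cite{Lami}, who used it to bound the R\'enyi-2 entanglement by half the R\'enyi-2 mutual information.

\begin{prop}\label{prop:photons}
Let $\rho$ be a Gaussian state with mean photon numbers $N_A$ and $N_B$ in the two subsystems, and let $N=N_A+N_B$. Then:
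\begin{itemize}
\item one always has
\begin{equation}\label{eq:energy}
\det\m K\leq\Big(1+\frac{2\min\{N_A,N_B\}}{m}\Big)^{2m},
\end{equation}
and hence $\det\m K\leq(1+N/m)^{2m}$, with equality in both for the balanced squeezed vacuum;
\item if $\rho$ is separable, then
\begin{equation}\label{eq:sep}
\det\m K\leq\Big(1+\frac{4N_A}{n_A}\Big)^{n_A},
\end{equation}
and for $n_B\geq n_A$ this value can be approached arbitrarily closely.
\end{itemize}
\end{prop}

Through Eqs.~\eqref{eq:pi} and \eqref{eq:one}, these become sharp upper bounds on $\GDS^{(\pi)}$ for any number of modes, and on $\GDS^{(\lambda)}$ for $n_A=1$. For a single tested mode with $N_A$ photons, $\det\m K-1$ can reach $4N_A(N_A+1)$, while separable Gaussian probes are limited to $4N_A$. The same two scalings were observed for the two-mode Gaussian Interferometric Power in Ref.~\cite{GIP}.

Finally, the arithmetic--geometric mean inequality gives $\det\G_A\leq(1+2N_A/n_A)^{2n_A}$. Combining this with Eq.~\eqref{eq:general} shows that, for $n_B\geq n_A$ and fixed $N_A$, the balanced squeezed vacuum at phase $\pi$ maximizes the GDS over all Gaussian states and all spectra.

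\section{Conclusions}\label{sec:conclusions}

We evaluated the GDS for all Gaussian states with one tested mode, and for all bipartite Gaussian states at phase $\pi$. In both cases it is a function of one ratio of determinants, computed on the square-root state. For spectra of a common sign we also obtained a lower bound valid for all Gaussian states, which is exact on pure states and on products of single-probe states. The extremal role of two-mode squeezed vacua, previously known within one two-mode family, extends to all Gaussian states in the form of Propositions \ref{prop:ent} and \ref{prop:photons}.

Two questions remain open, both for mixed states with $n_A\geq2$. Away from phase $\pi$ we have only bounds on the GDS, unless the state factorizes as in Theorem \ref{thm:main}(iii). We have also not proven that $\pi$ is optimal for each individual state outside the classes of Theorem \ref{thm:spectrum}. There we only know that it is optimal up to a factor of two in the exponent.

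\appendix

\section{A determinant inequality for symplectic eigenvalues}\label{app:det}

We prove Eq.~\eqref{eq:detineq} by adapting the truncation argument that Li and Mathias used for Lidskii's theorem \cite{LM}. Other Lidskii-type inequalities for symplectic eigenvalues can be found in Ref.~\cite{Jain}.

Changing the sign of all the phases sends $\m X$ to $-\m X$ and leaves $|\det(\m K+i\m X)|$ unchanged. We can therefore assume that the numbers $k_j=\cot(\lambda_j/2)$ satisfy $k_1\geq\dots\geq k_{n_A}\geq0$. Let $e_1,\dots,e_{2n_A}\geq0$ be the eigenvalues of $\hat{\m X}$. For $r>0$, let $\hat{\m X}_r$ be obtained from $\hat{\m X}$ by replacing each $e_i$ with $\max\{e_i,r\}$, and put $\m X_r=\m K^{1/2}\hat{\m X}_r\m K^{1/2}$.

By construction $\m X_r\geq\m X$ and $\m X_r\geq r\m K$. By F3, the $j$-th largest symplectic eigenvalue of $\m X_r$ is at least $\max\{k_j,r\kappa_j\}$. (If $\m X$ is singular, add $\epsilon\m V\m V^\T$ to both $\m X_r$ and $\m X$, and let $\epsilon\to0$.) Taking determinants,
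\begin{equation}
\det\m K\prod_{i=1}^{2n_A}\max\{e_i,r\}\geq\prod_{j=1}^{n_A}\max\{k_j,r\kappa_j\}^2 .
\end{equation}
Dividing by $r^{2n_A}\det\m K$ and writing $\log_+y=\max\{\log y,0\}$, we get
\begin{equation}
\sum_i\log_+\frac{e_i}{r}\geq2\sum_j\log_+\frac{k_j}{r\kappa_j}.
\end{equation}
We integrate this inequality over $r$ using the identity
\begin{equation}
\log(1+y^2)=\int_0^\infty\frac{4r}{(1+r^2)^2}\log_+\frac yr\,dr\qquad(y\geq0),
\end{equation}
which is checked by differentiating in $y$. The result is $\prod_i(1+e_i^2)\geq\prod_j(1+k_j^2/\kappa_j^2)^2$. Since $|\det(\m K+i\m X)|^2=(\det\m K)^2\prod_i(1+e_i^2)$, this is Eq.~\eqref{eq:detineq}.

\section{Optimal phase for passively mixed thermal states}\label{app:passive}

Here we prove Theorem \ref{thm:spectrum}(c). We take $U_A=e^{i\lambda\hat N_A}$, where $\hat N_A$ counts the photons in $A$, and show that $Q_s\geq1/\det\m K$ for every $s$.

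For a complex $n\times n$ matrix $y$, let $\mathbb F(y)$ be the operator that acts as $y^{\otimes k}$ on the $k$-photon subspace. The map $\mathbb F$ is multiplicative, and $\Tr\,\mathbb F(y)=1/\det(1-y)$ when $\|y\|<1$. The states in question have the form $\rho=\det(1-x^2)\,\mathbb F(x^2)$, with $x$ Hermitian and $0\leq x<1$. By continuity at fixed $s$ we can assume $x>0$.

We have $U_A=\mathbb F(u)$, where $u=e^{i\lambda/2}[\cos(\lambda/2)+i\sin(\lambda/2)z]$ and $z=1_A\oplus(-1_B)$. Setting $t=s-1/2$ and $T_0=x^{1/2}zx^{1/2}$, it follows that
\begin{equation}\label{eq:passiveQ}
Q_s=\frac{\det(1-x^2)}{\det(1-TT^\dagger)},
\end{equation}
where $T=e^{-i\lambda/2}x^sux^{1-s}$ has norm below $1$ and equals
\begin{equation}
T=\cos(\lambda/2)\,x+i\sin(\lambda/2)\,x^tT_0x^{-t}.
\end{equation}
Replacing $T$ by $T^\dagger$ changes the signs of $t$ and $\lambda$, so we can assume $t\geq0$. At $\lambda=\pi$ and $t=0$, Eq.~\eqref{eq:passiveQ} equals $1/\det\m K$ by Theorem \ref{thm:main}(i). It is therefore enough to show that
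\begin{equation}\label{eq:passivegoal}
\det(1-TT^\dagger)\leq\det(1-T_0^2).
\end{equation}

Let $v_1,\dots,v_n$ be orthonormal eigenvectors of $T_0$, with eigenvalues ordered as $|\tau_1|\geq\dots\geq|\tau_n|$. Apply the Gram--Schmidt procedure to $x^tv_1,\dots,x^tv_n$. In the resulting basis $x^tT_0x^{-t}$ is upper triangular, with diagonal entries $\tau_l$. In the same basis, concavity of the square root gives
\begin{align}
|T_{ll}|&=\sqrt{\cos^2(\lambda/2)\,x_{ll}^2+\sin^2(\lambda/2)\,\tau_l^2}\nonumber\\
&\geq\cos^2(\lambda/2)\,x_{ll}+\sin^2(\lambda/2)\,|\tau_l| .\label{eq:diag}
\end{align}

Fix $k$, and let $\Pi(t)$ be the orthogonal projector on the span of $x^tv_1,\dots,x^tv_k$, so that $\sum_{l\leq k}x_{ll}=\Tr[x\Pi(t)]$. With $\ell=\log x$, one has $d\Pi/dt=\ell\Pi+\Pi\ell-2\Pi\ell\Pi$. Working in an eigenbasis of $x$, with eigenvalues $\xi_i$, we find
\begin{equation}
\frac{d}{dt}\Tr[x\Pi]=\sum_{i,j}|\Pi_{ij}|^2(\xi_i-\xi_j)\log\frac{\xi_i}{\xi_j}\geq0 .
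\end{equation}
Since $-x\leq T_0\leq x$, this implies
\begin{equation}
\sum_{l\leq k}x_{ll}\geq\sum_{l\leq k}v_l^\dagger xv_l\geq\sum_{l\leq k}|\tau_l| .
\end{equation}
Together with Eq.~\eqref{eq:diag}, we obtain $\sum_{l\leq k}|T_{ll}|\geq\sum_{l\leq k}|\tau_l|$ for every $k$.

The singular values of a matrix weakly majorize the moduli of its diagonal entries \cite{Bhatia}. The singular values of $T$ therefore weakly majorize the numbers $|\tau_l|$. As $-\log(1-y^2)$ is convex and increasing on $[0,1)$, Eq.~\eqref{eq:passivegoal} follows.

\section{Bounds in terms of entanglement and photon number}\label{app:relations}

\begin{proof}[Proof of Proposition \ref{prop:ent}]
For real symmetric $\m X$, the function $|\det(\m P+i\m X)|$ is non-decreasing in $\m P>0$. Indeed, the derivative of its logarithm in a direction $\m P'\geq0$ is $\mathrm{Re}\,\Tr[(\m P+i\m X)^{-1}\m P']$. This is non-negative, because the Hermitian part of $(\m P+i\m X)^{-1}$ is $(\m P+i\m X)^{-1}\m P(\m P-i\m X)^{-1}>0$. Eqs.~\eqref{eq:Kgamma} and \eqref{eq:reduction} then give, for every $\m U$,
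\begin{equation}
\inf_sQ_s(\m U)\leq\big[\sigma\,|\det(\g_A+i\m X)|\big]^{-1}.
\end{equation}
For $\psi$ one has $\m K=\g_A$ and $\m F=\Id$, so Eq.~\eqref{eq:reduction} is an equality, and $Q_s$ does not depend on $s$. The right-hand side above is thus the Chernoff Bound for $\psi$ and the same $\m U$. This proves the first claim.

Let $r_1,\dots,r_m\geq0$ be the squeezing parameters of $\psi$ given by F4. Its logarithmic negativity is $\sum_j2r_j$, and by Theorem \ref{thm:main}(iii)
\begin{equation}
-\log\big[1-\GDS^{(\lambda)}(\psi)\big]=\sum_{j=1}^mh(2r_j),
\end{equation}
where $h(y)=\log(1+q\sinh^2y)$ and $q=\sin^2(\lambda/2)$. The function $h$ is increasing for $y\geq0$. It is also convex, since $h''(y)$ is a positive multiple of $(2-q)\cosh2y+q$.

Since $\G\geq\g$, the state $\rho$ is a mixture of displaced copies of $\psi$. Displacements are local unitaries and the trace norm is convex, so $\mathcal E\leq\sum_j2r_j$. Hence $\sum_jh(2r_j)\geq m\,h(\mathcal E/m)$, which gives Eq.~\eqref{eq:ent}. Every step is an equality for the balanced squeezed vacuum.
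\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:photons}]
From Eq.~\eqref{eq:pm} and the definition of $N_A$,
\begin{equation}\label{eq:trace}
\tfrac12\big(\Tr\,\G_A^++\Tr\,\G_A^-\big)=\Tr\,\G_A\leq2n_A+4N_A .
\end{equation}
Let $w_1\geq\dots\geq w_{2n_A}$ be the singular values of $\m M^{-1/2}(\G_A^+)^{1/2}$, whose product is $\det\m K$. The matrix $\G_A^+-\m M=\m C\m B^{-1}\m C^\T$ is positive semidefinite and has rank at most $2m$. Therefore $w_i\geq1$ for all $i$, and $w_i=1$ for $i>2m$.

The Cauchy--Schwarz inequality and $\Tr\,\m M^{-1}=\Tr\,\G_A^-$ give $\sum_iw_i\leq(\Tr\,\G_A^+\,\Tr\,\G_A^-)^{1/2}\leq\Tr\,\G_A$. By Eq.~\eqref{eq:trace}, $\sum_{i\leq2m}w_i\leq2m+4N_A$. The arithmetic--geometric mean inequality then yields $\det\m K\leq(1+2N_A/m)^{2m}$. The same bound holds with $N_B$, by the symmetry of Eq.~\eqref{eq:detK}. The balanced squeezed vacuum has $N_A=N_B$ and $\kappa_j=1+2N_A/m$ for $j\leq m$, so it saturates Eq.~\eqref{eq:energy}.

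If $\rho$ is separable, then $\G\geq\g_1\oplus\g_2$ for some covariance matrices $\g_1$ and $\g_2$ of states of $A$ and $B$ \cite{WW}. As $\G^+\geq\G$, monotonicity of the Schur complement gives $\m M\geq\g_1$, and so $\det\G_A^-=1/\det\m M\leq1$. Let $g_\pm=(\det\G_A^\pm)^{1/(2n_A)}$ and $\beta=2+4N_A/n_A$. Eq.~\eqref{eq:trace} implies $g_++g_-\leq\beta$. Since $g_-\leq1\leq\beta/2$,
\begin{equation}
(\det\m K)^{1/n_A}=g_+g_-\leq g_-(\beta-g_-)\leq\beta-1,
\end{equation}
which is Eq.~\eqref{eq:sep}.

To approach this bound, mix a thermal mode of $N$ photons with the vacuum, so that $A$ receives $N_A=N\sin^2\phi$ photons. The output is separable, and Eq.~\eqref{eq:families} gives $\det\m K=1+N\sin^2(2\phi)=1+4N_A\cos^2\phi$. This tends to $1+4N_A$ as $\phi\to0$ at fixed $N_A$. For $n_A>1$, take $n_A$ copies with $N_A/n_A$ photons in each tested mode.
\end{proof}

\begin{thebibliography}{99}

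\bibitem{Modi} K. Modi, A. Brodutch, H. Cable, T. Paterek, and V. Vedral, Rev. Mod. Phys. {\bf 84}, 1655 (2012).

\bibitem{QCB} K. M. R. Audenaert et al., Phys. Rev. Lett. {\bf 98}, 160501 (2007).

\bibitem{DS} A. Farace, A. De Pasquale, L. Rigovacca, and V. Giovannetti, New J. Phys. {\bf 16}, 073010 (2014).

\bibitem{GDS} L. Rigovacca, A. Farace, A. De Pasquale, and V. Giovannetti, \emph{Gaussian Discriminating Strength}, Phys. Rev. A {\bf 92}, 042331 (2015), arXiv:1507.03876.

\bibitem{DoR} W. Roga, D. Buono, and F. Illuminati, New J. Phys. {\bf 17}, 013031 (2015).

\bibitem{GIP} G. Adesso, Phys. Rev. A {\bf 90}, 022321 (2014).

\bibitem{Marian} P. Marian and T. A. Marian, \emph{Hellinger distance as a measure of Gaussian discord}, arXiv:1408.4477.

\bibitem{Liu} L. Liu, X. Qi, and J. Hou, \emph{Fidelity based unitary operation-induced quantum correlation for continuous-variable systems}, arXiv:1808.08546.

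\bibitem{Renyi} G. Adesso, D. Girolami, and A. Serafini, Phys. Rev. Lett. {\bf 109}, 190502 (2012).

\bibitem{Hou} J. Hou, L. Liu, and X. Qi, \emph{A computable multipartite multimode Gaussian correlation measure and the monogamy relation for continuous-variable systems}, arXiv:2001.01244.

\bibitem{Review} C. Weedbrook et al., Rev. Mod. Phys. {\bf 84}, 621 (2012).

\bibitem{PL} S. Pirandola and S. Lloyd, Phys. Rev. A {\bf 78}, 012331 (2008).

\bibitem{Ando} T. Ando, Linear Algebra Appl. {\bf 26}, 203 (1979).

\bibitem{Bhatia} R. Bhatia, \emph{Matrix Analysis} (Springer, New York, 1997).

\bibitem{Giedke} G. Giedke, J. Eisert, J. I. Cirac, and M. B. Plenio, Quantum Inf. Comput. {\bf 3}, 211 (2003).

\bibitem{BJ} R. Bhatia and T. Jain, J. Math. Phys. {\bf 56}, 112201 (2015).

\bibitem{Botero} A. Botero and B. Reznik, Phys. Rev. A {\bf 67}, 052311 (2003).

\bibitem{VW} G. Vidal and R. F. Werner, Phys. Rev. A {\bf 65}, 032314 (2002).

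\bibitem{Lami} L. Lami, C. Hirche, G. Adesso, and A. Winter, Phys. Rev. Lett. {\bf 117}, 220502 (2016).

\bibitem{LM} C.-K. Li and R. Mathias, Numer. Math. {\bf 81}, 377 (1999).

\bibitem{Jain} T. Jain and H. K. Mishra, \emph{Derivatives of symplectic eigenvalues and a Lidskii type theorem}, arXiv:2004.11024; T. Jain, \emph{Sums and products of symplectic eigenvalues}, arXiv:2108.10741.

\bibitem{WW} R. F. Werner and M. M. Wolf, Phys. Rev. Lett. {\bf 86}, 3658 (2001).

\end{thebibliography}

\end{document}
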